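\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sl Proof:~}}{~$\diamond$\medskip}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\yp}{{\mathbb H}^3}
\newcommand{\cpi}{{\mathbb C}{\mathbb P}^{1}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\he}{\hat e}

\begin{document}
\title{Gaussian random $k$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $N$ be a compact 3-manifold with curvature less than $-1$, and let $k\in\,]0,1[$. The pointed surfaces in $N$ whose principal curvatures have product $k$ form, once compactified, a laminated space $\cN$. This space was introduced by F.~Labourie \cite{gafa,morse} as a 2-dimensional counterpart of the geodesic flow. He proved in \cite{random} that, if the metric can be deformed to one of constant curvature, then $\cN$ carries infinitely many mutually singular ergodic transversal measures of full support. His proof builds Markov measures on configurations of points of $\cpi$ indexed by $\mathbb{QP}^1$, shows their ergodicity by a Hopf argument, and reaches $k$-surfaces through pleated surfaces.

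This article gives a short proof of the same theorem. In constant curvature, a holomorphic immersion of the disc in $\cpi$ is the Gauss map of a $k$-surface. Up to a M\"obius transformation, the immersion is determined by its Schwarzian derivative, which can be any holomorphic quadratic differential. So we have to choose a random vector in a linear space, and we take it Gaussian. Two observations then do most of the work. Every invariant lift of the Gaussian law has full support, because an immersion can have a dense orbit whichever M\"obius transformation is applied to it. And different variances give mutually singular measures, by the law of large numbers.

Here is the plan.
\begin{itemize}
\item[\bf\ref{space}.] {\bf The space of $k$-surfaces.} We give the definitions and state the results of \cite{gafa,morse} that we use.
\item[\bf\ref{trans}.] {\bf Transversal measures.} We state theorem \ref{main}, reduce it to constant curvature and discuss earlier work.
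\item[\bf\ref{model}.] {\bf A Gaussian model.} We build ergodic measures of full support on a space of immersions of the disc.
\item[\bf\ref{convex}.] {\bf Convex surfaces and Schwarzian derivatives.} We map this space to $\cN$.
\item[\bf\ref{conclu}.] {\bf Conclusion.} We turn our measures into transversal ones.
\end{itemize}

\section{The space of $k$-surfaces}\label{space}

Manifolds are connected and without boundary. Multiplying the metric of $N$ by a constant divides its curvature and $k$ by that constant. Hence the results below also apply when the curvature equals $-1$ and $k\in\,]0,1[$.

\subsection{$k$-surfaces and tubes}

Consider an immersed surface whose shape operator $B$ has determinant $k$. We choose its unit normal so that $B$ is positive definite. This normal is an immersion in the unit tangent bundle $UN$, the {\it Gauss lift}. The metric induced by the Gauss lift is the {\it $u$-metric}. It equals $I+I(B\cdot,B\cdot)$, where $I$ is the first fundamental form. The surface is a {\it $k$-surface} if its $u$-metric is complete. All $k$-surfaces with a given image cover one of them, their {\it representative}. A {\it tube} is the surface in $UN$ formed by the unit normal vectors to a complete geodesic.

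\subsection{The lamination}

A point of $\cN$ is a pair $(\Sigma,p)$, where $\Sigma$ is a tube or the representative of a $k$-surface, and $p\in\Sigma$. A sequence converges when the Gauss lifts of the pointed universal covers, suitably parametrised by $(\R^2,0)$, converge smoothly on compact sets; a tube counts as its own Gauss lift. Letting $p$ vary in $\Sigma$ gives a {\it leaf}, which we equip with its $u$-metric.

\begin{theorem}[Labourie; \cite{gafa} and theorem F of \cite{morse}]\label{lam}~
\begin{itemize}
\item[$(i)$] The space $\cN$ is compact, and its leaves form a lamination.
\item[$(ii)$] The union of the compact leaves of genus at least $2$ is dense.
\item[$(iii)$] If the metric of $N$ is replaced by a sufficiently close one, the two spaces of $k$-surfaces are homeomorphic by a map sending leaves to leaves.
\end{itemize}
\end{theorem}

\subsection{Asymptotic Plateau problems}

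Let $\D$ be the unit disc and $g_\D$ its Poincar\'e metric, of curvature $-1$. Let $\cI$ be the space of holomorphic immersions $f:\D\to\cpi$, with the topology of locally uniform convergence. Let $\Hor:U\yp\to\partial_\infty\yp=\cpi$ send a vector to the endpoint of its geodesic ray. A {\it solution} for $f\in\cI$ is the Gauss lift $\he:\D\to U\yp$ of a $k$-surface such that $\Hor\circ\,\he=f$.

\begin{theorem}[Labourie; theorems A and E of \cite{morse}]\label{plateau}
Let $f\in\cI$. Then $f$ has at most one solution. For $0<r<1$, the immersion $z\mapsto f(rz)$ has a solution.
\end{theorem}

\section{Transversal measures}\label{trans}

\subsection{Definitions}

A {\it flow box} is the domain $U\simeq P\times T$ of a chart of the lamination, where $P$ is an open disc. Its {\it plaques} are the sets $P\times\{t\}$. We only use boxes which are relatively compact in a larger chart, so that the areas of the plaques of a box lie between two positive constants.

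A {\it transversal measure} $\nu$ assigns to each box a Borel measure $\nu_U$ on $T$, in a way which is invariant under changes of charts, that is, under holonomy. It is {\it finite}, or of {\it full support}, if every $\nu_U$ is. It is {\it ergodic} if every Borel union of leaves is null or has null complement. Two transversal measures are {\it mutually singular} if they are so in every box.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $N$ be a compact 3-manifold with curvature less than $-1$, and let $k\in\,]0,1[$. Suppose that a path of negatively curved metrics joins the metric of $N$ to one of constant curvature. Then $\cN$ carries a family $(\nu_\sigma)_{\sigma>0}$ of pairwise mutually singular transversal measures, each of which is finite, ergodic and of full support.
\end{theorem}

\subsection{Reduction to constant curvature}\label{reduc}

This step is the same as in \cite{random}. Rescale the metrics of the path by a continuous factor, equal to $1$ at the start, so that they all have curvature less than $-1$. By theorem \ref{lam}~$(iii)$ and connectedness, the laminations at the two ends are homeomorphic. Such a homeomorphism transports transversal measures and preserves the four properties in the statement. A last rescaling, which replaces $k$ by another number in $]0,1[$, brings us to curvature $-1$. From now on $N=\pi_1(N)\backslash\yp$.

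\subsection{Comments and a question}

\subsubsection{What is assumed}
Theorems \ref{lam} and \ref{plateau} are the only facts about $k$-surfaces that we take for granted. Both precede \cite{random} and are used there too. No result of \cite{random} is used. Beyond basic measure theory and surface theory, we need the classical theorems of Mergelyan, Koebe and Nehari, and Yau's Schwarz lemma. Each is stated where it is applied.

\subsubsection{Earlier work}
The general plan, to push measures forward from a model with dense image in $\cN$ and to get this density from the compact leaves, is that of \cite{random}. The parametrisation of $k$-surfaces by Schwarzian derivatives is due to G.~Smith \cite[\S1.3]{moebius}. In particular lemma \ref{limit} is contained in \cite{hyperbolic}, and the upper bound of lemma \ref{bounds} is a variant of his a priori estimate \cite[theorem 1.2.2]{moebius}. The metric $g^*$ used in its proof goes back to C.~Epstein \cite{epstein}.

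Our random series is the hyperbolic Gaussian analytic function of parameter $4$, whose invariance and ergodicity are well known \cite[\S2.3]{gaf}. Locally univalent functions with a dense orbit were constructed by D.~Pohl and O.~Roth \cite{pohl}. Lemma \ref{transport} is an instance of the mass transport principle \cite{bs}. Measures invariant under $PSL(2,\R)$ are used in \cite{als} to study the finite dimensional family of $k$-surfaces spanned by round circles. We prove what we need of all these ingredients. What we believe to be new is their combination, and above all the lifting argument of paragraph \ref{lift}.

\subsubsection{A question}
We obtain ergodic measures as extreme points of a convex set which contains the product of the Haar measure and the Gaussian law. Is this product itself ergodic? The proof does not require an answer.

\section{A Gaussian model}\label{model}

Let $G=PSL(2,\C)$, and let $H\simeq PSL(2,\R)$ be the group of holomorphic automorphisms of $\D$. They act on $\cI$ by composition, $G$ on the left and $H$ on the right. Let $\Gamma\subset G$ be the orientation preserving subgroup of $\pi_1(N)$; it is a cocompact lattice. Our model is the $H$-space
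$$
X=\Gamma\backslash\cI .
$$
We shall twice use the elements $h_t(z)=(z+t)/(1+tz)$ of $H$, where $0<t<1$.

\subsection{Schwarzian derivatives and main result}

Let $f$ be a holomorphic immersion of a disc, or a smooth immersion of a real interval, in $\cpi$. It has a lift $Y$ to $\C^2$, unique up to sign, with $\det(Y,Y')=1$. Differentiating gives $\det(Y,Y'')=0$, so that
\begin{equation}\label{ode}
Y''+\tfrac12S(f)\,Y=0
\end{equation}
for a function $S(f)$, which is the {\it Schwarzian derivative} of $f$.

Let $Q$ be the Fr\'echet space of holomorphic functions on $\D$, and write $\|q\|_r=\max_{|z|\le r}|q(z)|$. The group $H$ acts on $Q$ as on quadratic differentials, by $q\cdot h=(q\circ h)\,h'^2$. The map $S:\cI\to Q$ is $G$-invariant and $H$-equivariant. Solving (\ref{ode}), we see that
$$
f\mapsto\big(\pm(Y(0),Y'(0)),\,S(f)\big)
$$
is a homeomorphism from $\cI$ to $G\times Q$, under which $G$ acts by left translation on the first factor. Thus
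$$
X=(\Gamma\backslash G)\times Q,
$$
and $S:X\to Q$ is a projection with compact fibre. Since the actions of $G$ and $H$ commute, the action of $H$ has the form
\begin{equation}\label{skew}
(y,q)\,h=(y\,c(q,h),\,q\cdot h),\qquad\hbox{with } c(q,h)\in G.
\end{equation}

Set $b_j=\binom{j+3}{3}$, so that $\sum_{j\geq0} b_jw^j=(1-w)^{-4}$. This section proves:

\begin{theorem}\label{measure}
For every $\sigma>0$ there is an $H$-invariant ergodic probability measure $\mu_\sigma$ on $X$ such that
\begin{itemize}
\item[$(i)$] $\mu_\sigma$ has full support;
\item[$(ii)$] the function $x\mapsto\|S(x)\|_{1/2}$ is integrable;
\item[$(iii)$] for almost every $x$, the Taylor coefficients $a_j$ of $S(x)$ at $0$ satisfy
$$
\lim_{p\to\infty}\frac1p\sum_{j<p}\frac{|a_j|^2}{b_j}=\sigma^2 .
$$
\end{itemize}
\end{theorem}

\subsection{A random quadratic differential}

Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussian variables, with $\E|\xi_j|^2=1$, and put
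$$
q(z)=\sigma\sum_{j\ge0}\sqrt{b_j}\,\xi_j\,z^j .
$$
For every $r<1$, the sum $\sum\sqrt{b_j}\,|\xi_j|\,r^j$ has finite expectation. So the series almost surely converges in $Q$, and $\E\|q\|_r<\infty$. Let $\lambda_\sigma$ be the law of $q$.

\begin{proposition}\label{gauss}
The measure $\lambda_\sigma$ is $H$-invariant, ergodic and of full support.
\end{proposition}

\begin{proof}
The law of the centred Gaussian process $q$ is determined by
$$
\E\,q(z)q(w)=0,\qquad \E\,q(z)\overline{q(w)}=\sigma^2(1-z\bar w)^{-4}.
$$
Every $h\in H$ satisfies $(1-h(z)\overline{h(w)})^2=h'(z)\overline{h'(w)}(1-z\bar w)^2$. Hence $q\cdot h$ has the same covariances as $q$, which proves invariance.

Next, for fixed $z$ and $w$,
$$
\big|\E\,(q\cdot h_t)(z)\overline{q(w)}\big|\le\sigma^2|h_t'(z)|^2(1-|w|)^{-4}\longrightarrow0\qquad\hbox{as }t\to1 .
$$
So the values of $q$ and of $q\cdot h_t$ on a given finite set converge jointly in law to two independent vectors. If $\varphi(q)$ is a bounded continuous real function of finitely many values of $q$, it follows that $\E\,\varphi(q)\varphi(q\cdot h_t)\to(\E\varphi)^2$. By density and invariance, this holds for every real $\varphi\in L^2(\lambda_\sigma)$. An invariant $\varphi$ therefore has variance zero, which proves ergodicity.

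Finally, fix a polynomial $q_0$, a radius $r<1$ and $\varepsilon>0$. Choose $p>\deg q_0$ so that, with positive probability, the part $j\ge p$ of the series has norm $\|\cdot\|_r$ less than $\varepsilon$. The part $j<p$ is independent of it, and is $\varepsilon$-close to $q_0$ with positive probability. So the support contains the polynomials, which are dense.
\end{proof}

\subsection{An immersion with a dense orbit}

\begin{proposition}\label{univ}
There is $f_*\in\cI$ whose $H$-orbit is dense in $\cI$.
\end{proposition}

\begin{proof}
Let $f_1,f_2\in\cI$, and let $D\subset\D$ be a closed disc centred at $0$. Fix $t$ so close to $1$ that $D$ and $h_t(D)$ are disjoint, and set
$$
K=D\cup[0,t]\cup h_t(D).
$$
Define $F:K\to\cpi$ to be $f_1$ on $D$ and $f_2\circ h_t^{-1}$ on $h_t(D)$. On $[0,t]$, let it be any smooth immersed arc which agrees with these two maps near the respective discs. The function $S(F)$ is continuous on $K$ and holomorphic in its interior, and $\C\setminus K$ is connected. Mergelyan's theorem \cite[theorem 20.5]{rudin} states that such a function is a uniform limit on $K$ of polynomials $q_j$.

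Let $F_j\in\cI$ have Schwarzian derivative $q_j$ and the same initial data $(Y(0),Y'(0))$ as $f_1$. Solutions of (\ref{ode}) along a segment depend continuously on the coefficient and on the initial data. Apply this along $[0,t]$, along the segments of $D$ starting at $0$, and along the segments of $h_t(D)$ starting at $t$. We find that $F_j\to F$ uniformly on $K$. In particular
$$
F_j\to f_1\quad\hbox{and}\quad F_j\circ h_t\to f_2\qquad\hbox{uniformly on }D.
$$
Since $f_1$, $f_2$ and $D$ were arbitrary, the open set $VH$ is dense for every nonempty open $V\subset\cI$. The space $\cI\simeq G\times Q$ is Polish. By Baire's theorem, some $f_*$ lies in $VH$ for every $V$ in a countable basis.
\end{proof}

\subsection{Proof of theorem \ref{measure}}\label{lift}

Let $\mathcal M$ be the set of $H$-invariant probability measures $\mu$ on $X$ such that $S_*\mu=\lambda_\sigma$. By (\ref{skew}) and Fubini's theorem, it contains the product of the Haar probability measure of $\Gamma\backslash G$ with $\lambda_\sigma$. It is convex and weakly closed. It is tight since $\Gamma\backslash G$ is compact, so it is weakly compact. By the Krein--Milman theorem it has an extreme point $\mu_\sigma$.

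Suppose that an invariant Borel set $E$ has $0<\mu_\sigma(E)<1$. The normalised restrictions of $\mu_\sigma$ to $E$ and to its complement project to invariant probability measures with bounded density with respect to $\lambda_\sigma$. As $\lambda_\sigma$ is ergodic, both restrictions belong to $\mathcal M$, contradicting extremality. So $\mu_\sigma$ is ergodic.

Let $Z$ be the support of $\mu_\sigma$, a closed $H$-invariant set. Its projection $S(Z)$ is closed, because the fibre is compact, and has full measure for $\lambda_\sigma$. Hence $S(Z)=Q$. In particular $Z$ contains a point above $S(f_*)$, that is, the class of $\gamma\circ f_*$ for some $\gamma\in G$. But $\gamma$ acts on $\cI$ by a homeomorphism commuting with $H$, so $\gamma\circ f_*$ has a dense orbit too. Thus $Z=X$, which is $(i)$.

Properties $(ii)$ and $(iii)$ only involve $\lambda_\sigma$. The first has been noted above. The second is the law of large numbers for the variables $|\xi_j|^2$.~$\diamond$

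\section{Convex surfaces and Schwarzian derivatives}\label{convex}

\subsection{The map $\Phi$}

Suppose $f\in\cI$ has a solution. Projecting it to $UN$, we obtain a map $\Phi_x:\D\to\cN$ which is the universal covering of a leaf. By uniqueness of solutions, it depends only on the class $x\in X$ of $f$, and
\begin{equation}\label{equiv}
\Phi_{xh}=\Phi_x\circ h\qquad\hbox{for all }h\in H.
\end{equation}
Put $\Phi(x)=\Phi_x(0)$. Let $J(x)>0$ be the Jacobian of $\Phi_x$ at $0$, with respect to $g_\D$ and the $u$-metric. By (\ref{equiv}), the Jacobian of $\Phi_x$ at $h(0)$ is $J(xh)$.

\begin{proposition}\label{phi}
Every $f\in\cI$ has a solution. Moreover:
\begin{itemize}
\item[$(i)$] the map $\Phi:X\to\cN$ is continuous and has dense image;
\item[$(ii)$] $J$ is Borel, and $J(x)\le C\,(1+\|S(x)\|_{1/2})$ with $C$ depending only on $k$;
\item[$(iii)$] if $\Phi(x_1)=\Phi(x_2)$, then the Taylor coefficients of $S(x_1)$ and $S(x_2)$ at $0$ have the same moduli.
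\end{itemize}
\end{proposition}

\subsection{Bounds on the metric}

\begin{lemma}\label{bounds}
Let $g$ be the $u$-metric of a solution for $f\in\cI$. Let $z\in\D$ and $0<r<1-|z|$. Then at the point $z$, with $C$ depending only on $k$,
$$
\tfrac12\,g_\D\le g\le C\Big(r^{-2}+\max_{|w-z|\le r}|S(f)(w)|\Big)|dz|^2 .
$$
\end{lemma}

\begin{proof}
View $\yp$ as the future hyperboloid $\langle e,e\rangle=-1$ in $\R^{3,1}$. The solution is a pair $(e,n)$, position and normal, with $dn=de\circ B$. The vector $\ell=e+n$ is null, and its direction is the point $f$ at infinity. Put $A=1+B$ and
$$
g^*=\langle d\ell,d\ell\rangle=I(A\cdot,A\cdot).
$$
Since $B$ is positive, $g\le g^*\le2g$. Since $\ell$ is null, multiplying it by a function multiplies $\langle d\ell,d\ell\rangle$ by the square of that function. So $g^*$ is conformal to the pull-back by $f$ of the round metric, hence to $|dz|^2$.

{\it Lower bound.} By the Codazzi equation, the Levi-Civita connection of $g^*$ is $A^{-1}\nabla A$, where $\nabla$ is that of $I$. By the Gauss equation, the curvature of $g^*$ is therefore $(k-1)/\det A\ge-1$. Yau's Schwarz lemma \cite{yau} states that a complete conformal metric on $\D$ with curvature at least $-1$ is at least $g_\D$. So $2g\ge g^*\ge g_\D$.

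{\it Upper bound.} Define $s>0$ by $s^{-2}=r^{-2}+\max_{|w-z|\le r}|S(f)(w)|$. The immersion $w\mapsto f(z+sw)$ of $\D$ has Schwarzian derivative of modulus at most $1$. By Nehari's theorem \cite{nehari}, the bound $2(1-|w|^2)^{-2}$ already implies injectivity. So $f$ is injective on the disc $D(z,s)$, and omits a value there. Composing with an element of $G$ changes neither $g$ nor $S(f)$, so we may assume that this value is $\infty$, that $f(z)=0$ and that $f'(z)=1$. By Koebe's one-quarter theorem \cite[theorem 14.14]{rudin}, the image of $D(z,s)$ then contains $D(0,s/4)$. Let $\Delta=D(0,s/5)$, and let $V$ be its preimage in $D(z,s)$, which is relatively compact.

As a round disc, $\Delta$ is the set of future null directions on which $\langle\cdot,v\rangle>0$, for some vector $v$ with $\langle v,v\rangle=1$. The function $\psi=\langle\ell,v\rangle$ is positive on $V$ and vanishes on $\partial V$. The map $\ell/\psi-v$ is a diffeomorphism from $V$ to the hyperbolic plane $\yp\cap v^\perp$. So the metric $\psi^{-2}g^*$ that it induces is the Poincar\'e metric of $V$, which is the pull-back by $f$ of that of $\Delta$. At $z$ this gives
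$$
g\le g^*=100\,\psi(z)^2\,s^{-2}\,|dz|^2 .
$$

It remains to bound $\psi$. Consider a point of $V$ where it is maximal. There $d\psi=\langle de\circ A,v\rangle$ vanishes, so $v=-\alpha e+\beta n$ with $\beta^2-\alpha^2=1$. We have $\psi=\beta+\alpha$ and $1/\psi=\beta-\alpha$, so $\beta>0$. Differentiating once more, the Hessian of $\psi$ at this point is
$$
\alpha\, I(A\cdot,\cdot)-\beta\, I(A\cdot,B\cdot).
$$
It is nonpositive, and $B$ has an eigenvalue at most $\sqrt k$. Hence $\alpha\le\sqrt k\,\beta$, and
$$
\psi^2=\frac{\beta+\alpha}{\beta-\alpha}\le\frac{1+\sqrt k}{1-\sqrt k}.
$$
This proves the upper bound.
\end{proof}

\subsection{Limits of solutions}

\begin{lemma}\label{limit}
Let $f_j\to f$ in $\cI$, and suppose each $f_j$ has a solution $\he_j$. Then $f$ has a solution $\he$, the maps $\he_j$ converge locally uniformly to $\he$, and $\Phi(\Gamma f_j)\to\Phi(\Gamma f)$.
\end{lemma}

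\begin{proof}
Since solutions are unique, it is enough to prove this along a subsequence. As $\cN$ is compact, we may assume that $\Phi(\Gamma f_j)$ converges. This means that there are $\gamma_j\in\pi_1(N)$ and diffeomorphisms $\theta_j:(\R^2,0)\to(\D,0)$ such that $\gamma_j\circ\he_j\circ\theta_j$ converges smoothly on compact sets to an immersion $\he_\infty:\R^2\to U\yp$. This limit is the Gauss lift of a $k$-surface or the universal covering of a tube. Its induced metric $g_\infty$ is complete, and is the limit of $\theta_j^*g_j$, where $g_j$ is the $u$-metric of $\he_j$.

By the lower bound of lemma \ref{bounds}, the maps $\theta_j:\R^2\to(\D,g_\D)$ are uniformly Lipschitz on each compact set. By the upper bound, on a closed disc $D\subset\D$ centred at $0$ we have $g_j\le L^2|dz|^2$, with $L$ independent of $j$. For large $j$ we also have $\theta_j^*g_j\ge g_\infty/4$ on the compact $g_\infty$-ball of centre $0$ and radius $3L$. Then $\theta_j^{-1}$ maps $D$ into this ball, and is $2L$-Lipschitz on $D$. By Ascoli's theorem, we may assume that $\theta_j$ and $\theta_j^{-1}$ converge locally uniformly to inverse homeomorphisms $\theta$ and $\theta^{-1}$.

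Thus $\gamma_j\circ\he_j$ converges locally uniformly to $\he=\he_\infty\circ\theta^{-1}$, and $\gamma_j\circ f_j$ to the local homeomorphism $\Hor\circ\,\he$. Take three points of $\D$ with distinct images under both $f$ and $\Hor\circ\,\he$. Since $\pi_1(N)$ acts properly on triples of distinct points of $\cpi$, the sequence $\gamma_j$ takes finitely many values. After extracting and translating $\he_\infty$, we may assume $\gamma_j=1$. Then $\Hor\circ\,\he=f$.

If $\he$ covered a tube, $f$ would be a holomorphic covering from $\D$ to the sphere minus two points. This is impossible, as the universal cover of the latter is $\C$. So $\he$ is a solution for $f$, and the limit of $\Phi(\Gamma f_j)$ is $\Phi(\Gamma f)$.
\end{proof}

\subsection{Proof of proposition \ref{phi}}

Every $f\in\cI$ is the limit of $f(rz)$ as $r\to1$. So it has a solution $\he_f$, by theorem \ref{plateau} and lemma \ref{limit}.

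$(i)$ Continuity is given by lemma \ref{limit}. A compact leaf of genus at least $2$ is not a tube. Its universal cover, with the metric $g^*$, is conformally a disc. For a suitable orientation, the composition of its Gauss lift with $\Hor$ is then an element of $\cI$. So the leaf lies in the image of $\Phi$, and this image is dense by theorem \ref{lam}~$(ii)$.

$(ii)$ For each $z$, the map $f\mapsto\he_f(z)$ is continuous by lemma \ref{limit}. So the derivative of $\he_f$ at $0$, a limit of difference quotients, is a Borel function of $f$. Hence $J$ is Borel. The inequality is lemma \ref{bounds} with $z=0$ and $r=1/2$.

$(iii)$ Let $f_i$ represent $x_i$. The maps $\Phi_{x_i}$ are universal coverings of the same pointed leaf. Hence $f_2=\gamma\circ f_1\circ\theta$, with $\gamma\in\pi_1(N)$ and $\theta$ a diffeomorphism of $\D$ fixing $0$. Like $\gamma$, the map $\theta$ is holomorphic or antiholomorphic. So $\theta(z)$ is $\omega z$ or $\omega\bar z$, with $|\omega|=1$. Accordingly $S(f_2)(z)$ is $\omega^2S(f_1)(\theta(z))$ or its complex conjugate.~$\diamond$

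\section{Conclusion}\label{conclu}

\subsection{From invariant measures to transversal measures}

Define a measure on $\cN$ by
$$
m_\sigma=\Phi_*(J\mu_\sigma).
$$
It is finite, by theorem \ref{measure}~$(ii)$ and proposition \ref{phi}~$(ii)$. If $\varphi\ge0$ is a Borel function on a flow box $U\simeq P\times T$, let $\bar\varphi(t)$ be its integral over the plaque $P\times\{t\}$, for the area of the $u$-metric. We also view $\bar\varphi$ as a function on $U$.

\begin{lemma}\label{transport}
There is a finite transversal measure $\nu_\sigma$ such that, for every box $U$ and every Borel function $\varphi\ge0$ on $U$,
\begin{equation}\label{product}
\int_U\varphi\,dm_\sigma=\int_T\bar\varphi\,d\nu_{\sigma,U}.
\end{equation}
\end{lemma}

\begin{proof}
Normalise the Haar measure $dh$ of $H$ so that $h\mapsto h(0)$ sends it to the area of $g_\D$. Let $R\subset X\times H$ be the set of pairs $(x,h)$ such that $0$ and $h(0)$ lie in the same component of $\Phi_x^{-1}(U)$. It is open, since $\Phi_x(h(0))=\Phi(xh)$ is continuous in $(x,h)$. As $\Phi_x$ is a covering of a leaf, each component of $\Phi_x^{-1}(U)$ is mapped diffeomorphically onto a plaque. So for Borel functions $\varphi,\chi\ge0$ on $U$, a change of variables gives
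$$
\int_U\varphi\,\bar\chi\,dm_\sigma=\int_R\varphi(\Phi(x))\,J(x)\;\chi(\Phi(xh))\,J(xh)\;d\mu_\sigma(x)\,dh .
$$
The involution $(x,h)\mapsto(xh,h^{-1})$ preserves $R$, by (\ref{equiv}). It preserves $\mu_\sigma\otimes dh$, because $\mu_\sigma$ is invariant and $H$ is unimodular. The right hand side is therefore symmetric in $\varphi$ and $\chi$:
$$
\int_U\varphi\,\bar\chi\,dm_\sigma=\int_U\bar\varphi\,\chi\,dm_\sigma .
$$
Take $\chi$ equal on each plaque to the inverse of its area, so that $\chi$ is bounded and $\bar\chi=1$. We obtain (\ref{product}), where $\nu_{\sigma,U}$ is the projection to $T$ of the finite measure $\chi\,m_\sigma|_U$.

Formula (\ref{product}) determines $\nu_{\sigma,U}$ uniquely. Applying it to functions supported in a small box contained in two given boxes, we see that the measures of these two boxes correspond under the change of charts.
\end{proof}

\subsection{Proof of theorem \ref{main}}

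By paragraph \ref{reduc}, it only remains to check three properties of the finite transversal measures $\nu_\sigma$. By (\ref{product}), each of them can be read on $m_\sigma$. Recall that $J>0$, so that $J\mu_\sigma$ and $\mu_\sigma$ have the same null sets.

{\it Full support.} The map $\Phi$ is continuous with dense image. So the preimage of a nonempty open set is nonempty and open, and has positive measure by theorem \ref{measure}~$(i)$.

{\it Ergodicity.} By (\ref{equiv}), the preimage under $\Phi$ of a Borel union of leaves is $H$-invariant. So it is null or has null complement.

{\it Mutual singularity.} Let $X_\sigma\subset X$ be a countable union of compact sets, of full measure for $\mu_\sigma$, on which the limit in theorem \ref{measure}~$(iii)$ holds. The set $\Phi(X_\sigma)$ is Borel and carries $m_\sigma$. By proposition \ref{phi}~$(iii)$, these sets are disjoint for different values of $\sigma$.~$\diamond$

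\end{document}
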